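\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\vol}{vol}

\title{Antipode Packings in High Dimensions:\\ The Optimal Density Decreases at Scale $m/\log m$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that, for large $m$, the densest sphere packing in $\R^m$ is less dense than the densest packing in every dimension up to $m-m/\log_2 m$. The known upper and lower bounds give this only up to dimension about $0.604\,m$. The proof extends the antipode construction of Conway and Sloane to arbitrary packings, lets the projected spheres overlap, and deletes the overlaps. It also gives an explicit inequality between the optimal densities of any two dimensions, whose extreme case is Blichfeldt's bound up to a polynomial factor.

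The same holds for kissing numbers: $2^{-m}\tau_m$ decreases over every gap of $m/\log_2 m$ dimensions.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Write $\Delta_m$ for the largest fraction of $\R^m$ that congruent, non-overlapping balls can fill, $\tau_m$ for the kissing number, and $V_m$ for the volume of the unit ball. On the exponential scale,
\begin{equation}
\label{eq:known}
2^{-m}\;\le\;\Delta_m\;\le\;2^{-(0.6044\ldots-o(1))m}.
\end{equation}
The lower bound has been improved by subexponential factors \cite{klartag,ggs}. The upper exponent replaces the $0.599$ of Kabatiansky and Levenshtein \cite{kl}; see Zubrilina \cite{zubrilina} for its current state. Little is known about how the problem in one dimension constrains the problem in another \cite{cohnnotices}. Even the direction of change is in doubt: the best packings known are denser in dimension $24$ than in $23$, and denser in dimension $48$ than in $47$ \cite{cohntable}. The bounds \eqref{eq:known} leave room for the density to stay level from dimension $0.61\,m$ to dimension $m$.

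Two constructions carry a dense packing to a lower dimension. Cross-sections of lattices give Mordell's inequality \cite{mordell}, which allows the density to fall by a factor of order $\sqrt m$ for each dimension removed. The antipode construction of Conway and Sloane \cite{antipode} projects several parallel sections at once. Chen et al.\ \cite{chen} used it, and Dorofeev, Sun and Wang \cite{dsw} used both constructions, to set records just below dimensions $24$ and $48$. Those records rest on special sublattices of exceptional lattices.

Here we ask what the antipode construction gives when nothing is known about the packing it starts from. Once about $m/\log_2m$ dimensions are removed, a suitable form of it always increases the density (Table~\ref{tab:results}).

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
 & previously known & this paper\\
\midrule
gap $k$ that forces $\Delta_m<\Delta_{m-k}$ & $0.396\,m$, from \eqref{eq:known} & $m/\log_2m$\\
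$\Delta_m/\Delta_{m-k}$ exponentially small, $k\sim\kappa m$ & $\kappa\ge0.396$, from \eqref{eq:known} & every $\kappa>0$\\
\bottomrule
\end{tabular}
\caption{Comparisons between optimal densities, for large $m$.}
\label{tab:results}
\end{table}

\paragraph{The mechanism.}
Take a packing in $\R^m=U\oplus V$ whose centers are at least $1$ apart, where $\dim U=k$ and $\dim V=n$. Keep the centers whose $U$-component lies in a \emph{window} $\Omega$, and project them to $V$. If $\Omega$ has squared diameter $\beta<1$, the projections are at least $\sqrt{1-\beta}$ apart. This is the antipode construction, and on average over all positions of the packing it always loses density (Proposition~\ref{prop:ceiling}).

We therefore take a ball whose squared diameter is too large by a factor $(1-\varepsilon)^{-1}$. It holds $(1-\varepsilon)^{-k/2}$ times as many centers. Two projected spheres can now overlap, but only if their centers lie at nearly opposite points of the window, and the chance of this carries a factor $\varepsilon^{k/2}$. A center has $2^{O(m)}$ neighbors. When $k$ is of order $m/\log m$, a negative power of $m$ is a small enough $\varepsilon$ to make overlaps rare, and we can afford to delete them.

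The ingredients are classical. The cut and projection are those of \cite{antipode}. Averaging over positions is the argument of Blichfeldt \cite{blichfeldt} and of Bassalygo and Elias \cite{bassalygo}, used to compare packings with spherical codes in \cite{kl,cohnzhao}. The deletion is Tur\'an's theorem, applied as in Tolhuizen \cite{tolhuizen}. The new step is to enlarge the window beyond the diameter condition and to pay for the overlaps with an \emph{upper} bound for spherical codes.

\begin{theorem}
\label{th:main}
For all sufficiently large $m$ and all $1\le n\le m-m/\log_2m$,
\[
\Delta_m\;\le\;e^{-m^{1/6}}\,\Delta_n .
\]
\end{theorem}

\begin{theorem}
\label{th:explicit}
For all integers $1\le k<m$,
\begin{align}
\Delta_m&\le\sqrt{\pi ek/2}\;\Delta_{m-k},\label{eq:hard}\\
\Delta_m&\le4m^{5/2}\bigl(1-2^{-m/k}\bigr)^{k/2}\,\Delta_{m-k}.\label{eq:soft}
\end{align}
\end{theorem}

Inequality \eqref{eq:hard} needs no deletion and may well have been noticed before. It gives $\Delta_m<2.07\,\Delta_{m-1}$. Inequality \eqref{eq:soft} gives the second row of Table~\ref{tab:results}, and at $k=m-1$ it is Blichfeldt's bound $\Delta_m\le m^{O(1)}2^{-m/2}$.

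Up to a polynomial factor, $2^{-m}\tau_m$ is the fraction of the sphere covered by the $30^\circ$ caps of a best kissing configuration. It behaves in the same way.

\begin{theorem}
\label{th:kissing}
For all sufficiently large $m$ and all $1\le n\le m-m/\log_2m$,
\[
2^{-m}\tau_m\;\le\;e^{-m^{1/6}}\,2^{-n}\tau_n .
\]
\end{theorem}

These theorems compare unknown optima with one another. They set no record in a particular dimension and do not change the exponents in \eqref{eq:known}. They also fall short of a decrease over a \emph{bounded} gap; Corollary~\ref{cor:plateau} says what a packing that prevents one must look like.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Packings and their distances}

We identify a packing with its set of centers $P\subset\R^m$, scaled so that distinct centers are at least $1$ apart. Periodic packings come arbitrarily close to $\Delta_m$ \cite{cohnelkies}, so $P$ will always be a union of distinct cosets $x_1+\Lambda,\dots,x_s+\Lambda$ of a lattice. It has $\nu=s/\vol(\R^m/\Lambda)$ centers per unit volume and density
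\[
\Delta(P)=\nu\,2^{-m}V_m .
\]
Its \emph{distance distribution} is the measure on $[1,\infty)$ given by
\[
\mu=\frac1s\sum_{i=1}^s\ \sum_{y\in P\setminus\{x_i\}}\delta_{|y-x_i|},
\]
where $\delta_r$ is the unit mass at $r$. Thus $N(r)=\mu([1,r])$ is the average number of other centers within distance $r$ of a center.

If the points of $Y\subset[0,T]^n$ are at least $d$ apart, so are those of $Y+(T+d)\mathbb Z^n$. Hence
\begin{equation}
\label{eq:tile}
\Delta_n\;\ge\;\frac{|Y|\,V_n\,(d/2)^n}{(T+d)^n}.
\end{equation}

\subsection{Counting neighbors}

For $j\ge2$ and $0\le\varphi\le\pi/2$, let $\sigma_j(\varphi)$ be the fraction of the unit sphere of $\R^j$ within angle $\varphi$ of a given point. Then
\begin{equation}
\label{eq:cap}
\frac{\sin^{j-1}\varphi}{\sqrt{2\pi j}}\;\le\;\sigma_j(\varphi)\;\le\;\sin^{j-1}\varphi .
\end{equation}
For the lower bound, the cap has area at least $V_{j-1}\sin^{j-1}\varphi$, the area of its base, and the sphere has area $jV_j$. Moreover $V_j/V_{j-1}\le\sqrt{2\pi/j}$, because this ratio decreases with $j$ and $V_j/V_{j-2}=2\pi/j$. For the upper bound, the convex hull of the cap lies in a ball of radius $\sin\varphi$, and surface area is monotone on convex bodies.

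Let $M(m,\theta)$ be the largest number of unit vectors in $\R^m$ with pairwise angles at least $\theta$. We use one deep result.

\begin{theorem}[Kabatiansky and Levenshtein \cite{kl}; see {\cite[Ch.~9]{splag}}]
\label{th:kl}
For fixed $0<\theta\le60^\circ$ and $m\to\infty$,
\[
\log_2M(m,\theta)\le\bigl(-\tfrac12\log_2(1-\cos\theta)-0.099+o(1)\bigr)m .
\]
\end{theorem}

Part (1) of the next lemma is a weak form of Rankin's bound \cite{rankin}. We prove it to have an explicit constant.

\begin{lemma}
\label{lem:neighbors}
Every packing in $\R^m$, $m\ge2$, has the following properties.
\begin{enumerate}
\item $N(r)\le4m^{3/2}2^{m/2}r^m$ for $1\le r\le\sqrt2$.
\item $N(1.0001)\le2^{0.402m}$ if $m$ exceeds an absolute constant. For such $m$ also $\tau_m\le2^{0.402m}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Two centers at distances $a,b\in[1,r]$ from a third subtend there an angle with cosine at most $(a^2+b^2-1)/(2ab)$. This expression is convex in each variable, so its maximum is one of the corner values $\frac12$, $\frac r2$ and $1-\frac1{2r^2}$. The last is the largest, since
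\[
1-\frac1{2r^2}-\frac r2=\frac{(r-1)(1+r-r^2)}{2r^2}\ge0
\qquad(1\le r\le\sqrt2).
\]
Therefore $N(r)\le M(m,\theta)$ with $\cos\theta=1-1/(2r^2)$. For this angle the exponent in Theorem~\ref{th:kl} is $0.401+\log_2r+o(1)$. Since $\tau_m=M(m,60^\circ)$, this proves (2).

For (1), put $\sin\varphi=1/(\sqrt2r)$, so that $\cos^2\varphi=\cos\theta$. Consider the vectors of a code of angle $\theta$ that lie within angle $\varphi$ of a unit vector $w$. Their components orthogonal to $w$ have pairwise inner products at most $\cos\theta-\cos^2\varphi=0$. At most one component vanishes, and $\R^{m-1}$ holds at most $2(m-1)$ nonzero vectors with non-positive inner products. So each such cap contains fewer than $2m$ vectors of the code. Averaging over $w$ and using \eqref{eq:cap},
\[
M(m,\theta)\le\frac{2m}{\sigma_m(\varphi)}\le2m\sqrt{2\pi m}\,(\sqrt2r)^{m-1}\le4m^{3/2}(\sqrt2r)^m. \qedhere
\]
\end{proof}

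\subsection{Deletion}

\begin{lemma}
\label{lem:turan}
Let a random graph of bounded size have $X$ vertices and $Z$ ordered pairs of adjacent vertices. If $\E X>0$ and $\E Z\le D\,\E X$, then some outcome has an independent set of size at least $\E X/(1+D)$.
\end{lemma}

\begin{proof}
By Tur\'an's theorem the independence number $\alpha$ satisfies $X^2\le\alpha\,(X+Z)$. The Cauchy--Schwarz inequality then gives $(\E X)^2\le\E\alpha\cdot\E(X+Z)\le(1+D)\,\E\alpha\cdot\E X$.
\end{proof}

\section{The averaged antipode construction}
\label{sec:average}

Throughout, $\R^m=U\oplus V$ is an orthogonal splitting with $\dim U=k\ge1$ and $\dim V=n\ge1$. The projections are $\pi_U$ and $\pi_V$, and $\kappa=k/m$.

\subsection{General windows}

Let $\Omega\subset U$ be bounded and measurable, of positive volume, and let $d>0$. With $z$ uniform on the sphere of radius $r$ in $\R^m$, put
\begin{equation}
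\label{eq:G}
G(r)=\E\left[\mathbf 1_{\{|\pi_Vz|<d\}}\,
\frac{\vol\bigl(\Omega\cap(\Omega-\pi_Uz)\bigr)}{\vol\Omega}\right],
\qquad D=\int G(r)\,d\mu(r).
\end{equation}
The function $G$ has bounded support, so $D$ is finite.

\begin{proposition}
\label{prop:window}
For every periodic packing $P\subset\R^m$,
\[
\Delta_n\;\ge\;\frac{\nu\,\vol(\Omega)\,V_n\,(d/2)^n}{1+D}.
\]
\end{proposition}

\begin{proof}
Let $P'=g(P+t)$, where $g\in O(m)$ and $t\in\R^m/\Lambda$ are independent and uniform. Let $Q=\Omega\times[0,T]^n\subset U\oplus V$. Form the graph on $P'\cap Q$ in which distinct points $x,y$ are adjacent when $|\pi_V(y-x)|<d$. Its expected number of vertices is $\nu\vol Q=\nu\vol(\Omega)T^n$.

For measurable $F\ge0$, unfolding the integral over $t$ gives
\[
\E\sum_{\substack{x,y\in P'\\x\ne y}}F(x,y)
=\frac{\nu}{s}\sum_{i=1}^s\ \sum_{y\in P\setminus\{x_i\}}
\E_g\int_{\R^m}F\bigl(x,\,x+g(y-x_i)\bigr)\,dx,
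\]
and $g(y-x_i)$ is uniform on the sphere of radius $|y-x_i|$. Let $F$ be the indicator of the conditions $x\in Q$, $\pi_Uy\in\Omega$ and $|\pi_V(y-x)|<d$. The right side is then $\nu\vol(Q)\,D$, and every ordered adjacent pair is counted on the left.

By Lemma~\ref{lem:turan}, some outcome has an independent set of size at least $\nu\vol(\Omega)T^n/(1+D)$. Its projection to $V$ has the same size, lies in $[0,T]^n$, and has all distances at least $d$. Apply \eqref{eq:tile} and let $T\to\infty$.
\end{proof}

\subsection{The ceiling without deletion}

Put
\begin{equation}
\label{eq:c}
c=\frac{V_kV_n}{V_m}\,\kappa^{k/2}(1-\kappa)^{n/2}.
\end{equation}
This is the fraction of the unit ball occupied by the product of a ball of radius $\sqrt\kappa$ in $U$ and a ball of radius $\sqrt{1-\kappa}$ in $V$. In particular $c<1$.

\begin{proposition}
\label{prop:ceiling}
Suppose that $\Omega$ has squared diameter at most $\beta<1$ and that $d^2=1-\beta$. Then $D=0$, and the lower bound of Proposition~\ref{prop:window} is at most $c\,\Delta(P)$. It equals $c\,\Delta(P)$ when $\Omega$ is a ball of squared diameter $\beta=\kappa$. Moreover
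\[
1/c\le\sqrt{\pi ek/2}.
\]
\end{proposition}

\begin{proof}
If $|z|\ge1$ and $|\pi_Vz|<d$, then $|\pi_Uz|^2>\beta$, so $G$ vanishes on $[1,\infty)$. The isodiametric inequality gives $\vol\Omega\le2^{-k}V_k\beta^{k/2}$, with equality for a ball. The lower bound is therefore at most
\[
\Delta(P)\,\frac{V_kV_n}{V_m}\,\beta^{k/2}(1-\beta)^{n/2},
\]
which is largest at $\beta=\kappa$.

For the last claim put $f(x)=\Gamma(x+1)(e/x)^x$, so that $1/c=f(k/2)f(n/2)/f(m/2)$. The standard bounds $\log x-\frac1x<\Gamma'(x)/\Gamma(x)<\log x-\frac1{2x}$ give $0<(\log f)'(x)<\frac1{2x}$. Thus $f$ increases and $f(x)/\sqrt x$ decreases, and
\[
1/c\le f(k/2)\le\sqrt k\,f(1/2)=\sqrt{\pi ek/2}. \qedhere
\]
\end{proof}

Taking the supremum over $P$ proves \eqref{eq:hard}. The ceiling concerns the average only: the packings of \cite{antipode,chen,dsw} exceed it by placing $U$ in a special position. For an arbitrary packing we have no such position to offer, so we give up the condition $D=0$.

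\section{Beyond the ceiling}
\label{sec:beyond}

\subsection{An oversized window}

\begin{proposition}
\label{prop:master}
Let $0<\varepsilon\le\frac12$ and $R=\sqrt{1+2\kappa\varepsilon}$. Every periodic packing $P\subset\R^m$ satisfies
\begin{equation}
\label{eq:master}
\Delta(P)\;\le\;(1-\varepsilon)^{k/2}
\left(\sqrt{\pi ek/2}+\varepsilon^{k/2}\int_{[1,R]}r^{-m}\,d\mu(r)\right)\Delta_n .
\end{equation}
\end{proposition}

\begin{proof}
In Proposition~\ref{prop:window} take $d^2=1-\kappa$, and let $\Omega$ be the ball about the origin of radius $\rho$, where
\[
4\rho^2=\frac{\kappa}{1-\varepsilon}.
\]
We claim that
\begin{equation}
\label{eq:claim}
G(r)\le c\,\varepsilon^{k/2}r^{-m}\quad(r\ge1),\qquad G(r)=0\quad(r>R).
\end{equation}

Let $z$ be uniform on the sphere of radius $r\ge1$, and write $v=|\pi_Vz|^2$ and $h=|\pi_Uz|^2=r^2-v$. If $u$ and $u+\pi_Uz$ both lie in $\Omega$, the parallelogram law gives $|u+\frac12\pi_Uz|^2\le\rho^2-h/4$. Hence the volume ratio in \eqref{eq:G} is at most
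\[
\Bigl(1-\frac h{4\rho^2}\Bigr)_+^{k/2}=\Bigl(1-\frac{(1-\varepsilon)h}{\kappa}\Bigr)_+^{k/2},
\]
where $x_+=\max(x,0)$. The variable $v/r^2$ has the beta distribution with parameters $n/2$ and $k/2$. With $B=\Gamma(n/2)\Gamma(k/2)/\Gamma(m/2)$ we obtain
\begin{equation}
\label{eq:beta}
G(r)\le\frac{1}{B\,r^m}\int_0^{1-\kappa}v^{n/2-1}\,\frac{r^2}{h}
\left[h\Bigl(1-\frac{(1-\varepsilon)h}{\kappa}\Bigr)_+\right]^{k/2}dv .
\end{equation}

In the range of integration, $h\ge r^2-(1-\kappa)\ge\kappa r^2\ge\kappa$. In particular $r^2/h\le1/\kappa$. The parabola $h\bigl(1-(1-\varepsilon)h/\kappa\bigr)$ has its vertex at $\kappa/(2-2\varepsilon)$, which is at most $\kappa$ because $\varepsilon\le\frac12$. So the square bracket is at most its value at $h=\kappa$, namely $\kappa\varepsilon$. Therefore
\[
G(r)\le\frac{2}{n\kappa B}\,\kappa^{k/2}(1-\kappa)^{n/2}\,\varepsilon^{k/2}r^{-m}.
\]
This is the first half of \eqref{eq:claim}, because
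\[
\frac{V_kV_n}{V_m}=\frac{\Gamma(m/2+1)}{\Gamma(k/2+1)\Gamma(n/2+1)}=\frac2{n\kappa B}.
\]
The integrand of \eqref{eq:beta} vanishes unless $h<\kappa/(1-\varepsilon)$, and in that case
\[
r^2=v+h<1+\frac{\kappa\varepsilon}{1-\varepsilon}\le R^2 .
\]
This is the second half.

Write $S$ for the integral in \eqref{eq:master}. By \eqref{eq:claim}, $D\le c\,\varepsilon^{k/2}S$. Also
\[
\nu\,V_k\rho^k\,V_n(d/2)^n=c\,(1-\varepsilon)^{-k/2}\Delta(P).
\]
Proposition~\ref{prop:window} now gives $\Delta(P)\le(1-\varepsilon)^{k/2}(1/c+\varepsilon^{k/2}S)\,\Delta_n$, and Proposition~\ref{prop:ceiling} bounds $1/c$.
\end{proof}

\subsection{The comparisons}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Put $k=m-n$ and $\varepsilon=m^{-0.81}$. The hypothesis $k\ge m/\log_2m$ says that $2^m\le m^k$. For large $m$ we have $\varepsilon\le\frac12$ and $R\le1.0001$. By Lemma~\ref{lem:neighbors}(2),
\[
\varepsilon^{k/2}\int_{[1,R]}r^{-m}\,d\mu(r)\le m^{-0.405k}\,2^{0.402m}\le m^{-0.003k}\le1 .
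\]
Hence \eqref{eq:master} gives, for every $P$,
\[
\Delta(P)\le\bigl(\sqrt{\pi em/2}+1\bigr)\exp\Bigl(-\frac{m^{0.19}}{2\log_2m}\Bigr)\Delta_n .
\]
The factor in front of $\Delta_n$ depends only on $m$, and it is at most $e^{-m^{1/6}}$ for large $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:explicit}]
Only \eqref{eq:soft} remains. Take $\varepsilon=2^{-m/k}<\frac12$, so that $R<\sqrt2$ and $m\log R\le k\varepsilon\le k/2$. Put $A=4m^{3/2}2^{m/2}$. Integration by parts and Lemma~\ref{lem:neighbors}(1) give
\[
\int_{[1,R]}r^{-m}\,d\mu(r)=\frac{N(R)}{R^m}+m\int_1^R\frac{N(r)}{r^{m+1}}\,dr
\le A\,(1+m\log R)\le A\,\frac{m+1}2 .
\]
Since $\varepsilon^{k/2}=2^{-m/2}$, the large parenthesis in \eqref{eq:master} is at most $\sqrt{\pi em/2}+2m^{3/2}(m+1)$. For $m\ge2$ this is at most $4m^{5/2}$.
\end{proof}

Read in the other direction, \eqref{eq:master} describes any packing that keeps the density from falling over a shorter gap.

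\begin{corollary}
\label{cor:plateau}
Let $12\le k<m$, and let $P\subset\R^m$ be a periodic packing with $\Delta(P)\ge\Delta_{m-k}$. Then
\[
N\Bigl(1+\frac{\log(25k)}{m}\Bigr)\;\ge\;\Bigl(\frac{k}{\log(25k)}\Bigr)^{k/2}.
\]
\end{corollary}

\begin{proof}
Take $\varepsilon=\log(25k)/k$, which is at most $\frac12$ for $k\ge12$. Then $(1-\varepsilon)^{-k/2}\ge5\sqrt k$ and $R\le1+\log(25k)/m$. By \eqref{eq:master},
\[
\varepsilon^{k/2}N(R)\ge\bigl(5-\sqrt{\pi e/2}\bigr)\sqrt k\ge1. \qedhere
\]
\end{proof}

\section{Kissing numbers}
\label{sec:kissing}

On the sphere the window is a thin slice of a cone in $U$. A half-angle of $30^\circ$ corresponds to the diameter condition, and we open the cone slightly wider.

\begin{proof}[Proof of Theorem~\ref{th:kissing}]
Again put $k=m-n$ and $\varepsilon=m^{-0.81}$, and define the acute angle $\varphi$ by $\sin^2\varphi=(1+\varepsilon)/4$. Take $\tau_m$ unit vectors with pairwise inner products at most $\frac12$, and apply a uniform random orthogonal map to them. Independently, choose a uniform unit vector $w\in U$. Write each vector of the configuration as $(u,v)\in U\oplus V$. Almost surely $u$ and $v$ are nonzero.

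The variable $|u|^2$ lies in $[0,1]$ and has mean $\kappa\ge1/m$, so it is at least $1/(2m)$ with probability at least $1/(2m)$. Cover $[1/(2m),1]$ by at most $2m^2$ consecutive intervals of length $1/(2m^2)$, starting at $1/(2m)$. One of them, $I$, contains $|u|^2$ with probability at least $1/(4m^3)$. The ratio of its endpoints is at most $1+1/m\le1+\varepsilon$.

Keep a vector if $|u|^2\in I$ and $u$ is within angle $\varphi$ of $w$. By \eqref{eq:cap}, each vector is kept with the same probability
\[
p\;\ge\;\frac{\sigma_k(\varphi)}{4m^3}\;\ge\;m^{-4}\,2^{-k}(1+\varepsilon)^{k/2}
\]
for large $m$. Join two kept vectors $(u,v)$ and $(u',v')$ if $\langle v,v'\rangle>\frac12|v||v'|$. For an independent set of this graph, the vectors $v/|v|$ form a kissing configuration in $V$.

Fix the orthogonal map, and consider two distinct vectors with $|u|^2,|u'|^2\in I$ and $\langle v,v'\rangle>\frac12|v||v'|$. These conditions do not involve $w$. They imply
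\[
\langle u,u'\rangle<\tfrac12\bigl(1-|v||v'|\bigr)
\le\tfrac12\max\bigl(|u|^2,|u'|^2\bigr)
\le\tfrac12(1+\varepsilon)|u||u'| .
\]
So $a=u/|u|+u'/|u'|$ satisfies $|a|^2\le3+\varepsilon$. If both vectors are kept, then $\langle w,a\rangle\ge2\cos\varphi=\sqrt{3-\varepsilon}$. The angle between $w$ and $a$ is then acute, and its squared sine is at most $1-\frac{3-\varepsilon}{3+\varepsilon}\le\varepsilon$. By \eqref{eq:cap}, any given pair is therefore joined with probability at most $\varepsilon^{(k-1)/2}$.

Lemma~\ref{lem:turan} applies with $D=\tau_m\varepsilon^{(k-1)/2}/p$. Since $\tau_m\le2^{0.402m}\le m^{0.402k}$,
\[
D\le m^5\bigl(2m^{-0.003}\bigr)^k\le1
\]
for large $m$. Hence $\tau_n\ge p\,\tau_m/2$, which gives
\[
2^{-m}\tau_m\le2m^4(1+\varepsilon)^{-k/2}\,2^{-n}\tau_n .
\]
As $k\varepsilon\ge m^{0.19}/\log_2m$, the factor $2m^4(1+\varepsilon)^{-k/2}$ is at most $e^{-m^{1/6}}$ for large $m$.
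\end{proof}

\section{Open problems}
\label{sec:open}

The records in dimensions $23$ and $24$ suggest that $\Delta_m$ does not decrease at every step. Is there a constant $k_0$ with $\Delta_m<\Delta_{m-k}$ whenever $k_0\le k<m$? By Corollary~\ref{cor:plateau}, a failure at gap $k$ requires $k^{(1/2-o(1))k}$ near contacts per sphere. A subexponential bound on the number of near contacts in nearly optimal packings would already shorten the gap in Theorem~\ref{th:main} to $o(m/\log m)$.

Inequality \eqref{eq:hard} bounds $\Delta_m/\Delta_{m-1}$ above by a constant. Stacking layers bounds it below by a multiple of $m^{-1/2}$, and we do not know whether a constant lower bound holds.

Finally, our packings need not be lattices even when $P$ is one, and we do not know whether Theorem~\ref{th:main} holds for the optimal lattice density. If it fails there for arbitrarily large $m$, then in some dimension the densest packing is not a lattice.

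\begin{thebibliography}{99}

\bibitem{bassalygo} L.~A. Bassalygo, New upper bounds for error correcting codes, \emph{Problems of Information Transmission} 1 (1965).

\bibitem{blichfeldt} H.~F. Blichfeldt, The minimum value of quadratic forms, and the closest packing of spheres, \emph{Mathematische Annalen} 101 (1929), 605--608.

\bibitem{chen} R.~Chen, J.~Hu, B.~Li, L.~Wang and T.~Wu, New sphere packings from the antipode construction, arXiv:2505.02394.

\bibitem{cohnnotices} H.~Cohn, A conceptual breakthrough in sphere packing, \emph{Notices of the AMS} 64 (2017), 102--115.

\bibitem{cohntable} H.~Cohn, Sphere packing, online table, \url{https://cohn.mit.edu/sphere-packing/}.

\bibitem{cohnelkies} H.~Cohn and N.~Elkies, New upper bounds on sphere packings I, \emph{Annals of Mathematics} 157 (2003), 689--714.

\bibitem{cohnzhao} H.~Cohn and Y.~Zhao, Sphere packing bounds via spherical codes, \emph{Duke Mathematical Journal} 163 (2014), 1965--2002.

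\bibitem{antipode} J.~H. Conway and N.~J.~A. Sloane, The antipode construction for sphere packings, \emph{Inventiones mathematicae} 123 (1996), 309--313.

\bibitem{splag} J.~H. Conway and N.~J.~A. Sloane, \emph{Sphere Packings, Lattices and Groups}, 3rd ed., Springer, 1999.

\bibitem{dsw} I.~Dorofeev, X.~Sun and C.~Wang, Optimal extensions of cross-sections: sphere packings in dimensions 38 to 43, arXiv:2607.20359.

\bibitem{ggs} N.~Gargava, M.~Gr\"obner and M.~Simkin, A cyclotomic gluing construction for lattice sphere packings, arXiv:2610.12619.

\bibitem{kl} G.~A. Kabatiansky and V.~I. Levenshtein, Bounds for packings on a sphere and in space, \emph{Problems of Information Transmission} 14 (1978), 1--17.

\bibitem{klartag} B.~Klartag, Lattice packing of spheres in high dimensions using a stochastically evolving ellipsoid, arXiv:2504.05042.

\bibitem{mordell} L.~J. Mordell, Observation on the minimum of a positive quadratic form in eight variables, \emph{Journal of the London Mathematical Society} 19 (1944), 3--6.

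\bibitem{rankin} R.~A. Rankin, The closest packing of spherical caps in $n$ dimensions, \emph{Proceedings of the Glasgow Mathematical Association} 2 (1955), 139--144.

\bibitem{tolhuizen} L.~Tolhuizen, The generalized Gilbert--Varshamov bound is implied by Tur\'an's theorem, \emph{IEEE Transactions on Information Theory} 43 (1997), 1605--1606.

\bibitem{zubrilina} N.~Zubrilina, Beyond Cohn--Elkies, arXiv:2612.31342.

\end{thebibliography}

\end{document}
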